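\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\R}{\mathbb R}
\newcommand{\tmix}{T_{\rm mix}}

\title{A short proof of optimal mixing of the systematic scan dynamics via the Hellinger distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The systematic scan dynamics samples from a distribution on $n$ coordinates by resampling them one after another in a fixed order. Blanca and Rafid recently proved that it mixes in $O(\log n)$ scans when the distribution satisfies approximate tensorization of entropy with constant $C$, has conditional marginals at least $b$, has interaction degree $\Delta$, and is totally connected. Their proof applies a two-site entropy factorization once for each neighbor of a coordinate, and the resulting bound is exponential in $\Delta$.

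We give a short, self-contained proof that needs no such factorization. We compare the scan with one that skips the neighbors of a coordinate, and we bound the Hellinger distance between the two outputs by the triangle inequality. The only other entropy estimates needed for the contraction concern a single variable.

The proof also gives a stronger theorem. Total connectedness can be dropped, and the factor $\Delta(6b^{-6}\log(1/b))^\Delta$ in the mixing time becomes $2\Delta^2\log(e/b)$.
\end{abstract}

\section{Introduction}

Gibbs sampling draws from a high-dimensional distribution by resampling one coordinate at a time. Consider a set $V$ of $n$ coordinates, each taking values in a finite set $\Sigma_v$, and a distribution $\mu$ with support $\Omega\subseteq\prod_{v\in V}\Sigma_v$. The \emph{heat-bath update} $P_v$ redraws coordinate $v$ from its conditional law given all the others. As an operator on functions $f:\Omega\to\R$, it is the conditional expectation
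\[
 P_vf(\sigma)=\mu[f\mid\sigma_{V\setminus\{v\}}],
\]
where $\mu[\,\cdot\,]$ denotes expectation under $\mu$.

The Glauber dynamics picks $v$ at random in every step. The \emph{systematic scan dynamics} instead goes through the coordinates in a prescribed order $\pi$. We name the coordinates $1,\dots,n$ in this order, so that one scan has transition matrix $P_\pi=P_1P_2\cdots P_n$.

Blanca and Rafid~\cite{BR26} showed that the scan converges quickly when $\mu$ has local interactions and weakly dependent coordinates. Locality is described by a \emph{commutation graph}. This is a graph on $V$, with adjacency written $i\sim j$, such that $P_iP_j=P_jP_i$ whenever $i\not\sim j$. Weak dependence is described by a functional inequality for variance or for entropy. We begin with variance, and write
\[
 \Var_\mu(f)=\mu[f^2]-\mu[f]^2,
 \qquad
 \Var_i(f)=P_i(f^2)-(P_if)^2 .
\]

\begin{definition}[Approximate tensorization of variance]
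The distribution $\mu$ has $C$-approximate tensorization of variance if
$\Var_\mu(f)\le C\sum_{i}\mu[\Var_i(f)]$ for all $f:\Omega\to\R$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{BR26}; see also \cite{AAV16}}]
\label{thm:var}
Let $\mu$ have $C$-approximate tensorization of variance and a commutation graph of maximum degree $\Delta$. Then, for all $\pi$ and all $f:\Omega\to\R$,
\[
 \Var_\mu(P_\pi f)\le\Big(1-\frac1{1+C\Delta^2}\Big)\Var_\mu(f).
\]
\end{theorem}

Our subject is the main theorem of~\cite{BR26}, which bounds the \emph{mixing time} $\tmix(P_\pi)$. This is the least $t$ such that $\|P_\pi^t(\sigma,\cdot)-\mu\|_{\textsc{tv}}\le1/4$ for every $\sigma\in\Omega$. For $f\ge0$, with natural logarithms and $0\log0=0$, put
\[
 \Ent_\mu(f)=\mu[f\log f]-\mu[f]\log\mu[f],
 \qquad
 \Ent_i(f)=P_i(f\log f)-(P_if)\log(P_if).
\]

\begin{definition}[Approximate tensorization of entropy]
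The distribution $\mu$ has $C$-approximate tensorization of entropy if
$\Ent_\mu(f)\le C\sum_{i}\mu[\Ent_i(f)]$ for all $f:\Omega\to\R_{\ge0}$.
\end{definition}

\begin{definition}[$b$-marginal boundedness]
The distribution $\mu$ is $b$-marginally bounded if every conditional probability $\mu(\sigma_i=a\mid\sigma_U=\tau)$, where $U\subseteq V\setminus\{i\}$ and $\mu(\sigma_U=\tau)>0$, is either zero or at least $b$.
\end{definition}

As in the proof in~\cite{BR26}, we take $0<b\le1/2$. (If $b>1/2$, then $\Omega$ is a single point and the mixing time is zero.)

\begin{theorem}
\label{thm:mix}
Let $\mu$ be $b$-marginally bounded, with $C$-approximate tensorization of entropy and a commutation graph of maximum degree $\Delta$. Set $B=2\Delta^2\log(e/b)$. Then, for all $\pi$,
\[
 \tmix(P_\pi)\le2(1+CB)\big[\log n+\log\big(8\log(1/b)\big)\big].
\]
\end{theorem}

Theorem~1.7 of~\cite{BR26} is this bound with $B$ replaced by $A=\Delta M^\Delta$, where $M=6b^{-6}\log(1/b)$. It also assumes that $\mu$ is \emph{totally connected}, meaning that the support remains connected under single-coordinate changes after any set of coordinates is fixed. Theorem~\ref{thm:mix} contains that result, because $B\le A$. Indeed, both constants vanish when $\Delta=0$. When $\Delta\ge1$, the condition $b\le1/2$ gives $2\le2\log(e/b)\le6\log(1/b)\le M$, and so also $\Delta\le2^{\Delta-1}\le M^{\Delta-1}$.

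We turn to earlier work. Before~\cite{BR26}, the scan was mostly analyzed by spectral comparison with the Glauber dynamics~\cite{CLM25,GM24}, or directly under Dobrushin-type conditions~\cite{Hay06,DGJ08} or monotonicity~\cite{BCSV18}. To our knowledge, \cite{BR26} contains the only previous proof that approximate tensorization of entropy gives $O(\log n)$ mixing for every order. Theorem~\ref{thm:var}, on the other hand, is an instance of the \emph{detectability lemma} from quantum Hamiltonian complexity~\cite{AALV09}. It follows from the version of Anshu, Arad and Vidick~\cite[Lemma~2]{AAV16}, applied to the projections $I-P_i$. We keep the accounting common to~\cite{AAV16} and~\cite{BR26}: what remains at a coordinate after the scan is charged to the updates of its neighbors, and the charges telescope. Our Lemma~\ref{lem:skip} is a form of the argument of~\cite{AAV16} for a general metric.

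The facts about the Hellinger distance in Lemma~\ref{lem:hell} are classical; see~\cite{SV16} for comparisons with relative entropy. Its third part is the log-Sobolev inequality for one variable, whose sharp constant is due to Diaconis and Saloff-Coste~\cite{DS96}. Combining that inequality with approximate tensorization is standard~\cite{CMT15}. Square roots of densities have long been used to study iterated conditional expectations~\cite{SZ92} and entropy loss in discrete time~\cite{Mic97}. Gao and Wang~\cite{GW26} use another metric, the square root of the Jensen--Shannon divergence, to relate tensorization and entropy contraction for the average of two conditional expectations. The contribution here is to run the detectability argument in the Hellinger distance.

\subsection{Proof ideas}

By approximate tensorization, it is enough to bound $\sum_i\mu[\Ent_i(P_\pi f)]$ by a multiple of the entropy lost during the scan. The proof in~\cite{BR26} follows the quantity $\mu[\Ent_i(\cdot)]$ through the updates. A commuting update is handled by a monotonicity lemma, proved with the log-sum inequality. An update at a neighbor $j$ is handled by passing to the block $\{i,j\}$, using the chain rule there, and splitting the block again with a factorization inequality of Chen, Liu and Vigoda~\cite[Lemma~4.2]{CLV21}. That inequality needs total connectedness, and it costs a factor $M$ for each neighbor.

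We follow a distance instead. Up to a factor depending only on $b$, the quantity $\mu[\Ent_i(g)]$ is the squared Hellinger distance from $g$ to the functions that do not depend on coordinate $i$. So we only have to exhibit one such function close to $P_\pi f$. To get it, apply the operators of the scan to $f$, but once $P_i$ has been applied, \emph{skip the neighbors of $i$}. The remaining operators commute with $P_i$, so the result does not depend on coordinate $i$. An update made by both scans does not move them apart. A skipped update moves them apart by at most the length of that step, and the square of this length is at most the entropy lost in the step. The errors from different neighbors therefore add, where in~\cite{BR26} the factors multiply, and no block of two coordinates ever appears.

\subsection{Applications to spin systems and edge-variable models}

Theorem~\ref{thm:mix} can replace \cite[Theorem~1.7]{BR26} in every application in \cite[Sections~1.2 and~1.3]{BR26}. These give $O(\log n)$ mixing for, among others, bounded-degree antiferromagnetic two-spin systems in the uniqueness region, the subcritical Potts model on square boxes of $\mathbb Z^2$, and bounded-degree monomer--dimer models. The new bound is also useful when the degree grows. If $C$, $\Delta$ and $\log(1/b)$ are polylogarithmic in $n$, then so is the mixing time of every scan order.

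\bigskip\noindent\textbf{AI Disclosure.} This paper, including its proofs, was written by the AI model Claude.

\section{Preliminaries}

Given $f:\Omega\to\R$, we name the successive stages of the scan by
\[
 f_{n+1}=f,
 \qquad
 f_j=P_jf_{j+1}\quad(j=n,\dots,1),
\]
so that $f_1=P_\pi f$. Write $\|f\|=\mu[f^2]^{1/2}$. Each $P_i$ preserves means and nonnegativity, and it is the orthogonal projection in $L^2(\mu)$ onto the functions of $\sigma_{V\setminus\{i\}}$. Averaging the definitions of $\Var_i$ and $\Ent_i$ gives
\begin{align}
 \mu[\Var_i(f)]&=\Var_\mu(f)-\Var_\mu(P_if)=\|f-P_if\|^2,\label{eq:varloss}\\
 \mu[\Ent_i(f)]&=\Ent_\mu(f)-\Ent_\mu(P_if)\qquad(f\ge0).\label{eq:entloss}
\end{align}

Since each $P_i$ is self-adjoint, $P_\pi^*=P_n\cdots P_1$ is the scan in the reverse order. If a distribution $\rho$ has density $f$ with respect to $\mu$, then $\rho P_\pi$ has density $P_\pi^*f$. The only result we quote is Pinsker's inequality~\cite[Lemma~11.6.1]{CT06}, which says that for such $\rho$ and $f$,
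\begin{equation}\label{eq:pinsker}
 2\|\rho-\mu\|_{\textsc{tv}}^2\le\Ent_\mu(f).
\end{equation}

\section{Contraction of variance by skipping neighbors}
\label{sec:var}

Both theorems rest on the following lemma, which is the only place where commutation is used.

\begin{lemma}
\label{lem:skip}
Let $\mu$ have a commutation graph of maximum degree $\Delta$. Let $\mathcal X$ be a set of functions on $\Omega$ that every $P_j$ maps into itself, and let $d$ be a metric on $\mathcal X$ with $d(P_jg,P_jg')\le d(g,g')$ for all $j$ and all $g,g'\in\mathcal X$. For each $f\in\mathcal X$ there are $w_1,\dots,w_n\in\mathcal X$ with $P_iw_i=w_i$ and
\[
 \sum_{i=1}^n d(P_\pi f,w_i)^2\le\Delta^2\sum_{j=1}^n d(f_{j+1},f_j)^2 .
\]
\end{lemma}

\begin{proof}
Fix $i$. Set $u_i=f_i$, and for $j=i-1,\dots,1$ set
\[
 u_j=\begin{cases}P_ju_{j+1}&\text{if }j\not\sim i,\\ u_{j+1}&\text{if }j\sim i.\end{cases}
\]
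Let $w_i=u_1$. The function $u_i=P_if_{i+1}$ is fixed by $P_i$, and every operator applied to it commutes with $P_i$. Hence $P_iw_i=w_i$.

If $j\not\sim i$, then $d(f_j,u_j)=d(P_jf_{j+1},P_ju_{j+1})\le d(f_{j+1},u_{j+1})$. If $j\sim i$, then the triangle inequality gives $d(f_j,u_j)\le d(f_{j+1},u_{j+1})+d(f_{j+1},f_j)$. Starting from $d(f_i,u_i)=0$, we obtain
\[
 d(P_\pi f,w_i)\le\sum_{j<i,\ j\sim i}d(f_{j+1},f_j).
\]
By Cauchy--Schwarz, $d(P_\pi f,w_i)^2\le\Delta\sum_{j\sim i}d(f_{j+1},f_j)^2$. When we sum over $i$, each $j$ is counted at most $\Delta$ times.
\end{proof}

The $L^2(\mu)$ distance gives the variance bound. It is not needed for Theorem~\ref{thm:mix}, but it shows the pattern of the proof.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Apply Lemma~\ref{lem:skip} to all real functions, with $d(g,g')=\|g-g'\|$. Since $P_i$ is an orthogonal projection that fixes $w_i$, \eqref{eq:varloss} gives $\mu[\Var_i(P_\pi f)]\le\|P_\pi f-w_i\|^2$. Therefore
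\[
 \Var_\mu(P_\pi f)
 \le C\sum_{i}\|P_\pi f-w_i\|^2
 \le C\Delta^2\sum_{j}\|f_{j+1}-f_j\|^2
 =C\Delta^2\big(\Var_\mu(f)-\Var_\mu(P_\pi f)\big),
\]
where the last sum telescopes by~\eqref{eq:varloss}. Now solve for $\Var_\mu(P_\pi f)$.
\end{proof}

\section{Contraction of entropy via the Hellinger distance}
\label{sec:ent}

The \emph{Hellinger distance} between nonnegative functions on $\Omega$ is
\[
 H(f,g)=\big\|\sqrt f-\sqrt g\,\big\|.
\]
It is a metric because $\|\cdot\|$ is a norm. We need three of its properties, which are proved in Section~\ref{subsec:hell}.

\begin{lemma}
\label{lem:hell}
Let $f,g\ge0$ and $i\in V$.
\begin{enumerate}
\item\label{it:contract} $H(P_if,P_ig)\le H(f,g)$.
\item\label{it:lower} $H(f,P_if)^2\le\mu[\Ent_i(f)]$.
\item\label{it:upper} If $\mu$ is $b$-marginally bounded and $P_ig=g$, then $\mu[\Ent_i(f)]\le2\log(e/b)\,H(f,g)^2$.
\end{enumerate}
\end{lemma}

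\begin{theorem}
\label{thm:ent}
Under the hypotheses of Theorem~\ref{thm:mix}, for all $\pi$ and all $f\ge0$,
\[
 \Ent_\mu(P_\pi f)\le\Big(1-\frac1{1+CB}\Big)\Ent_\mu(f),
 \qquad B=2\Delta^2\log(e/b).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hell}(\ref{it:contract}), Lemma~\ref{lem:skip} applies to the nonnegative functions with $d=H$. With the functions $w_i$ that it provides,
\begin{align*}
 \Ent_\mu(P_\pi f)
 &\le C\sum_i\mu[\Ent_i(P_\pi f)]
 &&\text{approximate tensorization}\\
 &\le2C\log(e/b)\sum_iH(P_\pi f,w_i)^2
 &&\text{Lemma~\ref{lem:hell}(\ref{it:upper})}\\
 &\le CB\sum_jH(f_{j+1},f_j)^2
 &&\text{Lemma~\ref{lem:skip}}\\
 &\le CB\sum_j\big(\Ent_\mu(f_{j+1})-\Ent_\mu(f_j)\big)
 &&\text{Lemma~\ref{lem:hell}(\ref{it:lower}) and \eqref{eq:entloss}}\\
 &=CB\big(\Ent_\mu(f)-\Ent_\mu(P_\pi f)\big).
\end{align*}
Solving for $\Ent_\mu(P_\pi f)$ gives the claim.
\end{proof}

The mixing time bound follows in the usual way.

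\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Fix $\sigma\in\Omega$. Revealing the coordinates one at a time shows that $\mu(\sigma)\ge b^n$, so the density $f=\mathbf 1_{\{\sigma\}}/\mu(\sigma)$ has $\Ent_\mu(f)=\log(1/\mu(\sigma))\le n\log(1/b)$. By~\eqref{eq:pinsker} and Theorem~\ref{thm:ent} for the reverse order,
\[
 2\|P_\pi^t(\sigma,\cdot)-\mu\|_{\textsc{tv}}^2
 \le\Ent_\mu\big((P_\pi^*)^tf\big)
 \le e^{-t/(1+CB)}\,n\log(1/b).
\]
The right side is at most $1/8$ once $t\ge t_0:=(1+CB)\log(8n\log(1/b))$. Since $t_0\ge\log(8\log2)>1$, we get $\tmix(P_\pi)\le\lceil t_0\rceil\le2t_0$.
\end{proof}

\subsection{Hellinger distance and a single update: proof of Lemma~\ref{lem:hell}}
\label{subsec:hell}

\begin{proof}[Proof of Lemma~\ref{lem:hell}]
For part~\ref{it:contract}, expand $H(f,g)^2=\mu[f]+\mu[g]-2\mu[\sqrt{fg}\,]$. The claim follows because $P_i$ preserves means and, by Cauchy--Schwarz, $P_i\sqrt{fg}\le\sqrt{P_if\cdot P_ig}$.

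For parts~\ref{it:lower} and~\ref{it:upper}, fix the configuration outside $i$. Let $\nu$ be the conditional law of coordinate $i$, and regard $h=\sqrt f$ as a function on the support of $\nu$. Put $m=\nu[h^2]$, which is the value of $P_if$. We show that
\begin{equation}\label{eq:onesite}
 \nu\big[(h-\sqrt m\,)^2\big]\le\Ent_\nu(h^2)\le2\log(e/b)\Var_\nu(h),
\end{equation}
where only the second inequality uses marginal boundedness. Averaging the first inequality over the configuration outside $i$ gives part~\ref{it:lower}. If $P_ig=g$, then $g$ is constant once that configuration is fixed, so $\Var_\nu(h)\le\nu[(h-\sqrt g\,)^2]$. Averaging the second inequality then gives part~\ref{it:upper}.

All three terms of~\eqref{eq:onesite} are homogeneous of degree two in $h$, so we may assume $h\not\equiv0$ and rescale it. We use the inequality $t\log t\ge t-1$ for $t\ge0$, and the function
\[
 \varphi(t)=2t^2\log t-t^2+1,\qquad\varphi(0)=1.
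\]

For the first inequality, scale $h$ so that $m=1$. Then $\Ent_\nu(h^2)=\nu[\varphi(h)]$, and
\[
 \varphi(t)\ge2t(t-1)-t^2+1=(t-1)^2 .
\]

For the second, scale $h$ so that $\nu[h]=1$. Every atom of $\nu$ has mass at least $b$, so $0\le h\le1/b$. We have $\varphi(1)=\varphi'(1)=0$, and $\varphi''(t)=4\log(et)\le4\log(e/b)$ on $(0,1/b]$. Taylor's theorem gives $\varphi(t)\le2\log(e/b)(t-1)^2$ on this interval, and the bound also holds at $t=0$. Since $m\log m\ge m-1$,
\[
 \Ent_\nu(h^2)=\nu[h^2\log h^2]-m\log m\le\nu[\varphi(h)]\le2\log(e/b)\Var_\nu(h).\qedhere
\]
\end{proof}

\begin{remark}
Both $C$ and $b$ in Theorem~\ref{thm:ent} can be replaced by a single log-Sobolev constant. Suppose that $\Ent_\mu(g)\le K\sum_i\mu[\Var_i(\sqrt g\,)]$ for all $g\ge0$. Since $\mu[\Var_i(\sqrt g\,)]\le H(g,w_i)^2$, this inequality takes the place of the first two steps in the proof of that theorem. With no assumption on the marginals, every scan then contracts entropy by the factor $1-1/(1+K\Delta^2)$, in exact analogy with Theorem~\ref{thm:var}.
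\end{remark}

\end{document}
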